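# Antipodes on scalar extensions of Hopf algebroids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lu proved that the smash product $V\#H$ of a finite-dimensional Hopf algebra $H$ with a braided commutative Yetter–Drinfeld algebra $V$ is a Hopf algebroid. We let $H$ be an arbitrary symmetric Hopf algebroid over a noncommutative base and determine exactly when its structure extends to $V\#H$. It always extends if $H$ is flat over its base and has bijective antipode. The unconditional statement is false: we construct a finite-dimensional Hopf algebroid with bijective antipode having a finite-dimensional scalar extension with no antipode at all.

## 1. Introduction

### Known results

Lu [Lu, Theorem 5.1] proved that $V\#H$ is a Hopf algebroid over $V$ when $H$ is a finite-dimensional Hopf algebra and $V$ is a braided commutative module algebra over its Drinfeld double. The strongest extensions I know are the following.

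* Brzeziński and Militaru [BM, Theorem 4.1] treated Hopf algebras of any dimension, using Yetter–Drinfeld algebras. For bijective antipode, Böhm and Szlachányi [BS, Example 4.14] observed that $V\#H$ is also a Hopf algebroid in their symmetric sense.
* Stojić [St] filled a gap in [BM]. For Hopf algebras with non-bijective antipode she obtained a symmetric Hopf algebroid, given a second, compatible Yetter–Drinfeld algebra as additional input.
* Bálint and Szlachányi [BaS, §4] allowed $H$ to have a noncommutative base. They proved that $V\#H$ is a bialgebroid, and that it is a Frobenius Hopf algebroid if $H$ is. Frobenius Hopf algebroids are finitely generated projective over the base and have bijective antipode.
* Chemla, Gavarini and Kowalzig [CGK, Theorem 2.1] proved that $V\#H$ is a right Hopf algebroid if $H$ is. This means that one Galois map is bijective. It does not provide an antipode.

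Stojić [St, §1.3] points out that it had not been shown whether $V\#H$ is a symmetric Hopf algebroid for a general symmetric Hopf algebroid $H$. We settle this question.

### New results

Definitions are recalled in §2. A *left antipode* is an algebra anti-endomorphism satisfying axioms 2) and 3) of [Lu, Definition 4.1]. The antipodes of [Lu], [BM], [BS] and [B2] are all left antipodes.

Let $H$ be a symmetric Hopf algebroid over $R$, with source $s$, target $t$ and antipode $S$, not assumed bijective. Let $V$ be a braided commutative Yetter–Drinfeld algebra over $H$. Put $K=V\#H$, with source $\alpha$ and target $\beta$. Consider
$$c:H\otimes_RV\to K,\quad h\otimes v\mapsto\beta(v)h,\qquad\qquad \lambda:H\otimes_sV\to K,\quad h\otimes v\mapsto h\alpha(v).$$
The map $c$ is the prebraiding of $V$ with $H$. The map $\lambda$ depends only on the $H$-module $V$.

**Theorem A.**

1. $S$ extends to a left antipode $\tau$ of $K$ if and only if $c$ is bijective. The extension is unique, and
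$$\tau(\beta(v)h)=S(h)\alpha(v),\qquad \tau(v\#h)=S(h)\beta(\theta v)$$
for an algebra endomorphism $\theta$ of $V$.
2. If $H$ is flat as a right $R$-module, with $h\cdot r=t(r)h$, then $c$ is bijective for every $V$.
3. Suppose $c$ is bijective. The following are equivalent:
   * (a) $K$ is a symmetric Hopf algebroid with antipode $\tau$;
   * (b) $\theta$ is bijective;
   * (c) $\lambda$ is bijective.
4. Suppose $c$ and $S$ are bijective. Then (a)–(c) hold and $\tau$ is bijective, with $\tau^{-1}(v\#h)=S^{-1}(h)\beta(v)$. If the ground ring is a field and $(H,S)$ is also a Hopf algebroid in Lu's sense, then so is $(K,\tau)$.

In particular, **every scalar extension of a flat symmetric Hopf algebroid with bijective antipode is again one**. The flatness of $K$ follows from $K\cong H\otimes_RV$. Lu's theorem is the case where $R$ is the ground field and $\dim H<\infty$.

Neither $c$ nor $\lambda$ is automatically bijective, and the failure cannot be repaired by choosing a different antipode.

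**Theorem B.** Over any field:

1. There are finite-dimensional $H$ and $V$ such that $H$ is a Hopf algebroid with bijective antipode, in both the symmetric sense and Lu's sense, while the bialgebroid $V\#H$ has no left antipode.
2. There are a symmetric Hopf algebroid $H$ and a $V$ with $c$ bijective such that the left bialgebroid $V\#H$ underlies no symmetric Hopf algebroid.

For ordinary Hopf algebras, the criterion removes the additional input of [St] for a large class of $V$.

**Corollary C.** Let $H$ be a Hopf algebra over a field, with arbitrary antipode. If $V$ is a sum of finite-dimensional $H$-submodules, then $V\#H$ is a symmetric Hopf algebroid.

I do not know whether local finiteness can be dropped from Corollary C. The examples in Theorem B have noncommutative base.

## 2. Conventions

Algebras are unital, over a commutative ring $k$. From §4 on, $k$ is a field. Summation signs are suppressed in Sweedler notation.

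### Bialgebroids and left antipodes

A left bialgebroid $H$ over $R$ has a homomorphism $s:R\to H$ and an anti-homomorphism $t:R\to H$ with commuting images. A left $H$-module is an $R$-bimodule by $rnr'=s(r)t(r')n$, and $\otimes_R$ refers to this structure. There is an $R$-coring structure $\Delta(h)=h_1\otimes h_2\in H\otimes_RH$, $\varepsilon:H\to R$, with
$$h_1t(r)\otimes h_2=h_1\otimes h_2s(r).$$
The map $\Delta$ is unital and multiplicative, $\varepsilon(1)=1$, and $\varepsilon(hg)=\varepsilon(hs(\varepsilon g))=\varepsilon(ht(\varepsilon g))$. This is equivalent to Lu's definition [BM]. Left $H$-modules form a monoidal category with unit $R$.

For a right module $X$ and a left module $N$, the product $X\otimes_tN$ is defined by the relations $xt(r)\otimes n=x\otimes t(r)n$. The product $X\otimes_sN$ is defined in the same way using $s$.

A **left antipode** is an algebra anti-endomorphism $S$ of $H$ with $St=s$ and $S(h_1)h_2\in t(R)$ for all $h$. Write
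$$S(h_1)h_2=t(\partial h),\qquad \nu=\partial s.$$
Applying $\varepsilon$ gives $\partial h=\varepsilon S(t(\varepsilon h_2)h_1)=\varepsilon S(h)$, so this is Lu's axiom 3). Taking $h=s(r)$ gives $Ss=t\nu$, so $\nu$ is an algebra endomorphism of $R$. Multiplicativity of $\Delta$ gives
$$\partial\big(h\,t(r)s(r')\big)=r\,\partial(h)\,\nu(r'),\qquad \partial(hg)=\partial\big(t(\partial h)g\big).\tag{1}$$

A **Hopf algebroid in Lu's sense** has a bijective left antipode and a linear section $\gamma$ of $H\otimes H\to H\otimes_RH$ such that $m(\mathrm{id}\otimes S)\gamma\Delta=s\varepsilon$. Here $m$ is multiplication.

### Symmetric Hopf algebroids

A **symmetric Hopf algebroid** is a left bialgebroid with a left antipode for which $\nu$ is bijective, together with a linear map
$$\delta:H\to H\boxtimes H:=H\otimes H\big/\big\langle ht(\nu r)\otimes g-h\otimes gs(r)\big\rangle,\qquad \delta(h)=h^1\otimes h^2,$$
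satisfying the following axioms.

* **(S1)** $t(\nu r)h^1\otimes h^2=h^1\otimes s(r)h^2$. The map $\delta$ is multiplicative, and $\delta(s(r)t(r'))=s(r)\otimes t(r')$.
* **(S2)** $\delta$ is coassociative, and $h^1t(\partial h^2)=h=h^2s(\nu^{-1}\partial h^1)$.
* **(S3)** $(\Delta\otimes\mathrm{id})\delta=(\mathrm{id}\otimes\delta)\Delta$ and $(\delta\otimes\mathrm{id})\Delta=(\mathrm{id}\otimes\Delta)\delta$.
* **(S4)** $h^1S(h^2)=s(\varepsilon h)$.

Triple products such as $H\otimes_RH\boxtimes H$ are quotients of $H^{\otimes3}$ by both sets of relations.

This is Böhm's definition [B2, §4], with the right base identified with $R^{op}$. The right bialgebroid has source $t$, target $s\nu^{-1}$, coproduct $\delta$ and counit $\partial$. Its remaining counit axioms follow from (1). For bijective $S$ this is the notion of [BS], also called a full Hopf algebroid.

We use three standard facts ([B1, Proposition 2.3], [B2, §4], [BS, §4]). Here $N$ is any left $H$-module.

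* **(F1)** $\Delta S(h)=S(h^2)\otimes S(h^1)$.
* **(F2)** The map $G_N:H\otimes_tN\to H\otimes_RN$, $h\otimes n\mapsto h_1\otimes h_2n$, is bijective, with inverse $h\otimes n\mapsto h^1\otimes S(h^2)n$.
* **(F3)** If $S$ is bijective, so is $H\otimes_sN\to N\otimes_RH$, $h\otimes n\mapsto h_1n\otimes h_2$.

By (F1), (S3) and (S2),
$$S(h_1)_1h_2\otimes S(h_1)_2=S\big((h^2)_1\big)(h^2)_2\otimes S(h^1)=t(\partial h^2)\otimes S(h^1)=1\otimes S(h).\tag{2}$$

### Scalar extensions

A Yetter–Drinfeld module is a left $H$-module $V$ with natural $H$-linear maps $c_N:N\otimes_RV\to V\otimes_RN$ such that
$$c_R=\mathrm{id},\qquad c_{N\otimes N'}=(c_N\otimes\mathrm{id})(\mathrm{id}\otimes c_{N'}).$$
This is equivalent to the usual definition by a coaction [Sch2, Proposition 4.4], [BaS, §4]. The coaction is $v_{[0]}\otimes v_{[1]}=c_H(1\otimes v)$, and $c_N(n\otimes v)=v_{[0]}\otimes v_{[1]}n$. A braided commutative Yetter–Drinfeld algebra is an algebra in this monoidal category whose product $\mu$ satisfies $\mu c_V=\mu$.

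For such $V$, the smash product $K=V\#H=V\otimes_RH$ is a left bialgebroid over $V$ [BaS], [CGK, Theorem 2.1]. We write $h$ for $1\#h$, write $r$ for the image of $r\in R$ in $V$, and denote the action on $V$ by $\triangleright$. The structure maps are
$$\alpha(v)=v\#1,\quad \beta(v)=v_{[0]}\#v_{[1]},\quad \Delta(\alpha(v)h)=\alpha(v)h_1\otimes h_2,\quad \varepsilon(\alpha(v)h)=v\,\varepsilon(h).$$
We have $\alpha(r)=s(r)$, $\beta(r)=t(r)$ and
$$h\alpha(v)=\alpha(h_1\triangleright v)h_2,\qquad h\beta(v)=\beta(h_2\triangleright v)h_1=c\,G_V(h\otimes v).\tag{3}$$
Finally, $c=c_H$ and $c_N=c\otimes_HN$. So if $c$ is bijective, every $c_N$ is bijective.

## 3. Proof of Theorem A

We use the two maps
$$\iota:H\otimes_RV\to K\otimes_tH,\quad h\otimes v\mapsto\beta(v)\otimes h,$$
$$\Gamma:K\otimes_tH\to K\otimes_VK,\quad x\otimes h\mapsto x_1\otimes x_2h.$$
Under the identifications $K\otimes_tH=V\otimes_R(H\otimes_tH)$ and $K\otimes_VK=V\otimes_R(H\otimes_RH)$, the map $\Gamma$ is $\mathrm{id}\otimes G_H$. Hence $\Gamma$ is bijective. Since $\Delta\beta(v)=1\otimes\beta(v)$,
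$$\Gamma\iota(\zeta)=1\otimes c(\zeta).\tag{4}$$
In particular, $c$ is injective whenever $\iota$ is.

### Part 1

Suppose $\tau$ is a left antipode of $K$ extending $S$. Let $\partial:K\to V$ and $\theta=\partial\alpha$ be the associated maps. They extend $\partial$ and $\nu$, they satisfy (1), and $\tau\alpha=\beta\theta$. Both formulas in Part 1 follow from anti-multiplicativity. Moreover
$$\alpha(v)=\tau\beta(v)=S(v_{[1]})\,\beta(\theta v_{[0]}).\tag{5}$$

By (3) and (F2), the image of $c$ is $\beta(V)H=H\beta(V)$, which is a subalgebra. It contains $H$, and by (5) it contains $\alpha(V)$. So $c$ is surjective. This also proves that $\tau$ is unique.

By (1), $x\otimes h\mapsto h\otimes\partial x$ is a well-defined left inverse of $\iota$. So $c$ is injective.

Conversely, suppose $c$ is bijective. Define $\tau(\beta(v)h)=S(h)\alpha(v)$. This is well defined because $S(t(r)h)=S(h)s(r)$. It extends $S$, and for $x\in K$ we have
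$$\tau\beta=\alpha,\qquad \tau(xh)=S(h)\tau(x),\qquad \tau(\beta(v)x)=\tau(x)\alpha(v).$$
By (3) and (2),
$$\tau(h\beta(v))=S(h_1)\alpha(h_2\triangleright v)=\alpha\big(S(h_1)_1h_2\triangleright v\big)S(h_1)_2=\alpha(v)S(h).$$
Thus $\tau(h\beta(v)g)=S(g)\alpha(v)S(h)$ for $g\in H$. In other words, $\tau(hx)=\tau(x)S(h)$ for all $x\in K$. Since $H$ and $\beta(V)$ generate $K$, the map $\tau$ is anti-multiplicative.

The elements $x=h\beta(v)$ span $K$, and for them $\tau(x_1)x_2=S(h_1)h_2\beta(v)\in\beta(V)$. So $\tau$ is a left antipode.

### Part 2

This is a version of the usual flatness argument for comodules; compare [HS, §3.1]. Put $D(x)=\Delta x-1\otimes x$. Applying $\mathrm{id}\otimes\varepsilon$ shows that
$$0\to V\xrightarrow{\ \beta\ }K\xrightarrow{\ D\ }K\otimes_VK$$
is exact. The map $D$ commutes with right multiplication by $t(R)$ on the last factor, and $\beta(v)t(r)=\beta(rv)$. By flatness the sequence stays exact under $-\otimes_tH$. So $\iota$ is injective, with image $\ker(D\otimes\mathrm{id})$. Hence $c$ is injective.

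Given $y\in K$, put $\xi=\Gamma^{-1}(1\otimes y)$. By coassociativity,
$$(\mathrm{id}\otimes_V\Gamma)(D\otimes\mathrm{id})\xi=(\Delta\otimes\mathrm{id})\Gamma\xi-1\otimes\Gamma\xi=0.$$
Since $\mathrm{id}\otimes_V\Gamma$ is bijective, $\xi=\iota(\zeta)$ for some $\zeta$. Applying $\varepsilon\otimes\mathrm{id}$ to (4) gives $y=c(\zeta)$.

### Part 3

The implication (a)⇒(b) holds by definition.

**(b)⇔(c).** Let $H'$ be $H$ with the left action $h\cdot g=gS(h)$. Its bimodule structure is $r\cdot g\cdot r'=g\,t(\nu r)s(r')$, so $H'\otimes_RV=H\otimes_sV$. Since $\theta$ extends $\nu$, there is a map
$$\Theta:V\otimes_RH'\to H\otimes_tV,\qquad v\otimes g\mapsto g\otimes\theta v.$$
By (3) and (5), $\lambda=c\circ G_V\circ\Theta\circ c_{H'}$. So $\lambda$ is bijective if and only if $\Theta$ is.

If $\theta$ is bijective, then $g\otimes v\mapsto\theta^{-1}v\otimes g$ inverts $\Theta$.

For the converse, note that $\Theta$ commutes with left multiplication by $H$ on $g$. By (1), $R$ is a right $H$-module under $r\cdot h=\partial(t(r)h)$. It is freely generated by $1$ under $t(R)=t\nu(R)$. Therefore $R\otimes_H-$ turns both the domain and the codomain of $\Theta$ into $V$, and turns $\Theta$ into $\theta$. So $\theta$ is bijective if $\Theta$ is.

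**(b) and (c) imply (a).** Form $K\boxtimes K$ using the relations $x\beta(\theta v)\otimes y=x\otimes y\alpha(v)$. It receives a natural map from $H\boxtimes H$, and left multiplication on either factor is well defined. Define
$$\delta(\alpha(v)h)=\alpha(v)h^1\otimes h^2.$$
This is well defined because $\delta(s(r)h)=s(r)h^1\otimes h^2$. By (3) and (S3) for $H$,
$$\delta(h\alpha(v))=\alpha\big((h^1)_1\triangleright v\big)(h^1)_2\otimes h^2=h^1\alpha(v)\otimes h^2.\tag{6}$$

*Step 1: the counit laws.* By (1), the maps $x\otimes y\mapsto x\beta(\partial y)$ and $x\otimes y\mapsto y\alpha(\theta^{-1}\partial x)$ are well defined on $K\boxtimes K$. We claim that
$$x^1\beta(\partial x^2)=x=x^2\alpha(\theta^{-1}\partial x^1).\tag{7}$$
The first equality is immediate for $x=\alpha(v)h$. By (c), it suffices to check the second for $x=h\alpha(v)$. By (6) and (1), the right side is then $h^2s(\nu^{-1}\partial h^1)\alpha(v)=h\alpha(v)$.

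*Step 2: the first identity of (S1).* Fix $v$ and put $\partial_v(h)=\partial(\alpha(v)h)$. By (1), this equals $\partial(\beta(\theta v)h)$. Equation (7) gives
$$\alpha(v)h=h^2\alpha(\theta^{-1}\partial_vh^1).\tag{8}$$
By (3) and (F2), $\beta(w)h=h^1\beta(S(h^2)\triangleright w)$ for $w\in V$. Applying $\partial$ gives
$$\partial(\beta(w)h)=t(\partial h^1)S(h^2)\triangleright w=S\big(h^2s(\nu^{-1}\partial h^1)\big)\triangleright w=S(h)\triangleright w.$$
Taking $w=\theta v$, we obtain
$$\beta(\theta v)h=h^1\beta(\partial_vh^2).\tag{9}$$
By (1), the map
$$a\otimes b\otimes d\mapsto a\beta(\partial_vb)\otimes d=a\otimes d\,\alpha(\theta^{-1}\partial_vb)$$
is well defined from $H\boxtimes H\boxtimes H$ to $K\boxtimes K$. Apply it to $(\delta\otimes\mathrm{id})\delta h=(\mathrm{id}\otimes\delta)\delta h$. By (9) and (8), the result is
$$\beta(\theta v)h^1\otimes h^2=h^1\otimes\alpha(v)h^2.$$
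Since $\alpha(V)$ commutes with $\beta(V)$, it follows that $\delta(K)$ lies in
$$T=\Big\{\textstyle\sum x\otimes y:\ \sum\beta(\theta v)x\otimes y=\sum x\otimes\alpha(v)y\ \text{ for all }v\Big\}.$$
This Takeuchi product is an algebra under factorwise multiplication.

*Step 3: multiplicativity.* By definition, $\delta(\alpha(v)xg)=(\alpha(v)\otimes1)\delta(x)\delta(g)$ for $x\in K$ and $g\in H$. Taking $x=h\alpha(w)$ and using (6) gives
$$\delta(\alpha(v)h\,\alpha(w)g)=\delta(\alpha(v)h)\,\delta(\alpha(w)g).$$

*Step 4: the value of $\delta$ on $\beta(V)$.* The map $\Delta\otimes\mathrm{id}$ is defined on $K\boxtimes K$, because $\Delta(x\beta(v))=x_1\otimes x_2\beta(v)$. The map $\mathrm{id}\otimes\delta$ is defined on $K\otimes_VK$, because $\delta(\alpha(v)x)=\alpha(v)x^1\otimes x^2$. The identity
$$(\Delta\otimes\mathrm{id})\delta=(\mathrm{id}\otimes\delta)\Delta$$
holds on $\alpha(v)h$, since it holds on $h$.

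Evaluate this identity at $x=\beta(v)$ and apply the map
$$K\otimes_VK\boxtimes K\to K\boxtimes K,\qquad a\otimes b\otimes d\mapsto\tau(a)b\otimes d.$$
The right side becomes $\delta\beta(v)$. By (7), the left side becomes
$$\beta(\partial x^1)\otimes x^2=1\otimes x^2\alpha(\theta^{-1}\partial x^1)=1\otimes x.$$
So $\delta\beta(v)=1\otimes\beta(v)$. This completes (S1).

*Step 5: the remaining axioms.* By (S1), all the maps in (S2) and (S3) are now defined for $K$. Coassociativity of $\delta$ and the second identity of (S3) hold on $h\in H$. Multiplying the first factor on the left by $\alpha(v)$ proves them on $\alpha(v)h$. Finally, for $x=\alpha(v)h$,
$$x^1\tau(x^2)=\alpha(v)h^1S(h^2)=\alpha(\varepsilon x).$$
This is (S4), so (a) holds.

### Part 4

By (3) and (F3), $\lambda$ is bijective. The map $S\otimes\mathrm{id}:H\otimes_RV\to H\otimes_sV$ is bijective, and $\tau c=\lambda(S\otimes\mathrm{id})$. So $\tau$ is bijective. The formula for $\tau^{-1}$ follows from $\tau\beta=\alpha$.

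Now let $k$ be a field and let $\gamma$ be a section for $H$ as in Lu's axiom. Choose a linear section $x\mapsto\sum v\otimes h$ of $V\otimes H\to K$, and define
$$\widetilde\Delta(x)=\sum(\alpha(v)\otimes1)\,\gamma\Delta(h)\in K\otimes K.$$
Then $\widetilde\Delta$ lifts $\Delta$, and $m(\mathrm{id}\otimes\tau)\widetilde\Delta=\alpha\varepsilon$.

Let $\gamma_0$ be any linear section of $K\otimes K\to K\otimes_VK$. Put $p(x\otimes y)=\alpha(\varepsilon x)y$, so that $p\Delta=\mathrm{id}$. Then
$$\gamma_K=\widetilde\Delta p+\gamma_0(\mathrm{id}-\Delta p)$$
is a section with $\gamma_K\Delta=\widetilde\Delta$, as Lu's axiom requires. ∎

## 4. Proof of Corollary C

Here $R=k$, so $c$ is bijective. It suffices to show that $\theta$ is bijective.

The algebra map $\tau^2$ is given by $v\#h\mapsto\theta(v)\#S^2(h)$. It satisfies $\tau^2\beta=\beta\theta$ and $\varepsilon\tau^2=\theta\varepsilon$. Evaluating the latter on $h\alpha(v)$, we get
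$$\theta(v)_{[0]}\otimes\theta(v)_{[1]}=\theta(v_{[0]})\otimes S^2(v_{[1]}),\qquad \theta(h\triangleright v)=S^2(h)\triangleright\theta(v).\tag{10}$$
Applying $\varepsilon$ to (5) gives
$$v=S(v_{[1]})\triangleright\theta(v_{[0]}).\tag{11}$$

Fix $v$. Choose a finite-dimensional subcomodule $X\ni v$ and a finite-dimensional submodule $W\supseteq\theta(X)$. Let $(a_{ij})$ be the coefficient matrix of $X$ in some basis, and let $E_{ij}$ be the matrix units. For $n=1,2$ put
$$U_n=\sum E_{ij}\otimes S^n(a_{ij})|_W\in\mathrm{End}(X)^{op}\otimes\mathrm{End}(W).$$
Since $\sum_iS(a_{ij})S^2(a_{li})=S\big(\sum_iS(a_{li})a_{ij}\big)=\delta_{lj}$, we have $U_1U_2=1$.

Let $E\subseteq\mathrm{End}(X)$ be the subalgebra preserving $X\cap\ker\theta$. Let $F\subseteq\mathrm{End}(W)$ be the subalgebra preserving $W\cap\theta(V)$. By (10), $U_2$ lies in both $E^{op}\otimes\mathrm{End}(W)$ and $\mathrm{End}(X)^{op}\otimes F$, hence in $E^{op}\otimes F$.

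In a finite-dimensional algebra, the inverse of an element is a polynomial in that element. So $U_1=\sum e_l\otimes f_l$ with $e_l\in E$ and $f_l\in F$. Now (11) reads $v=\sum f_l\,\theta(e_lv)$. This shows that $v\in\theta(V)$, and that $\theta(v)=0$ implies $v=0$. ∎

## 5. Hopf algebroids from classes of bimodules

Both counterexamples come from one construction. It follows the principle, due to Day and Street [DS], that an antipode corresponds to a duality on modules.

Let $\nu$ be an automorphism of a $k$-algebra $R$. For an $R$-bimodule $N$, let $N^\dagger$ be the dual space $N^*$ with
$$(a\varphi b)(n)=\varphi(\nu^{-1}(b)\,n\,a).$$

**Proposition 5.1.** Let $\mathcal X$ be a full, isomorphism-closed subcategory of $R$-bimodules, closed under kernels, cokernels, products and direct sums. Put $\mathcal Y=\{N:N^\dagger\in\mathcal X\}$. Suppose that $R\in\mathcal Y\subseteq\mathcal X$ and that both classes are closed under $\otimes_R$.

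Then there is a symmetric Hopf algebroid $H$ over $R$, with $Ss=t\nu$, such that the forgetful functor identifies the monoidal category of left $H$-modules with $\mathcal X$. If $\mathcal Y=\mathcal X$, then $S$ is bijective.

*Proof.* Put $P=R\otimes R^{op}$. By a theorem of Gabriel and de la Peña [GP, 1.2], a class with these four closure properties is the image of restriction along a ring epimorphism $P\to H$. This defines $H$, $s$ and $t$.

We use the standard properties of ring epimorphisms [Ste, Chapter XI]. They preserve central elements. Restriction is fully faithful on left and on right modules. Finally,
$$M\otimes_PN=M\otimes_HN\quad\text{for all right and left }H\text{-modules }M,N.\tag{12}$$

*Right modules.* View a right $P$-module $M$ as a bimodule by $a\cdot m\cdot b=m\,t(\nu a)s(b)$. Its dual left $P$-module is then $M^\dagger$. The map $M\to M\otimes_PH$ is bijective exactly when its dual $\mathrm{Hom}_P(H,M^\dagger)\to M^\dagger$ is. Hence the right $H$-modules are exactly the objects of $\mathcal Y$. Under this identification, $M\boxtimes M'$ is $M'\otimes_RM$.

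*Coproducts.* By Schauenburg's theorem [Sch1, Theorem 5.1], a lift of $(\otimes_R,R)$ to a monoidal structure on left $H$-modules is the same as a left bialgebroid structure. It is given by $\Delta h=h\cdot(1\otimes1)$ and $\varepsilon h=h\cdot1_R$. The mirror statement, applied to $\mathcal Y$, gives maps $\delta h=(1\otimes1)\cdot h$ and $\partial h=\nu(1_R\cdot h)$ satisfying (S1) and (S2).

*The map $S$.* The right regular module lies in $\mathcal Y\subseteq\mathcal X$. It therefore carries a left $H$-action $*$ with $s(a)t(b)*g=g\,t(\nu a)s(b)$. Left multiplications are $P$-linear for this action, hence $H$-linear. So $h*g=gS(h)$, where $S(h)=h*1$. Thus $S$ is an anti-endomorphism with $St=s$ and $Ss=t\nu$.

If $\mathcal X=\mathcal Y$, the left regular module similarly gives an anti-endomorphism $S'$ with $S's=t$ and $S't\nu=s$. Both $SS'$ and $S'S$ fix the image of $P$. Since $P\to H$ is an epimorphism, both are the identity.

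*The remaining axioms.* Consider the following four bilinear maps:
$$\begin{aligned}
R\times(H\otimes_RH)&\to H,&(r,\ x\otimes y)&\mapsto S(x)\,t(\nu r)\,y,\\
(H\boxtimes H)\times R&\to H,&(a\otimes b,\ r)&\mapsto a\,s(r)\,S(b),\\
(H\boxtimes H)\times(H\otimes_RH)&\to H\otimes_RH\boxtimes H,&(a\otimes b,\ x\otimes y)&\mapsto a_1x\otimes a_2y^1\otimes by^2,\\
(H\boxtimes H)\times(H\otimes_RH)&\to H\boxtimes H\otimes_RH,&(a\otimes b,\ x\otimes y)&\mapsto ax^1\otimes b_1x^2\otimes b_2y.
\end{aligned}$$
The first two are well defined because $St=s$ and $Ss=t\nu$. The last two are well defined because $h_1t(r)\otimes h_2=h_1\otimes h_2s(r)$ and $t(\nu r)h^1\otimes h^2=h^1\otimes s(r)h^2$.

In each map, the first argument lies in a right $H$-module and the second in a left $H$-module. On each tensor square, $s(r)$ acts on the first factor and $t(r)$ on the second. Substituting the values of $S$, $\Delta$ and $\delta$ on $s(r)$ and $t(r)$ shows that each map is $P$-balanced. By (12), each is $H$-balanced.

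Now take both arguments to be $1$ or $1\otimes1$, and move $h\in H$ from one side to the other. In order, this gives
$$t(\partial h)=S(h_1)h_2,\qquad h^1S(h^2)=s(\varepsilon h),$$
and the two identities (S3). ∎

Since restriction is full, every bimodule map between objects of $\mathcal X$ is $H$-linear. In particular, a sub-bimodule of an $H$-module that lies in $\mathcal X$ is an $H$-submodule.

## 6. Proof of Theorem B

### Part 1: a finite-dimensional scalar extension with no antipode

**The Kronecker algebra.** Let $O$ be the four-dimensional path algebra of $\bullet\rightrightarrows\bullet$, and let $O^*$ be its dual bimodule. The algebra $O$ is hereditary and has no nonzero projective-injective module. The image of a map from an injective module to a projective module is both injective and projective, hence zero. So $(O^*\otimes_OO^*)^*=\mathrm{Hom}_O(O^*,O)=0$, which gives
$$O^*\otimes_OO^*=0.\tag{13}$$

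With indices in $\mathbb Z/3$, put
$$B_0=O,\qquad B_1=O^*,\qquad B_2=0.$$
Then $B_a^*\cong B_{1-a}$. Let $\mathcal A_a$ be the class of $O$-bimodules isomorphic to $B_a\otimes W$ for some vector space $W$. These classes have three properties.

1. *Each $\mathcal A_a$ is closed under kernels, cokernels, products and sums.* The centre of $O$ is $k$, so the bimodules $B_0$ and $B_1$ have endomorphism ring $k$. For $a=0,1$, the functor $B_a\otimes-$ is therefore fully faithful. It is also exact and preserves products and sums.
2. *$\mathcal A_a\otimes_O\mathcal A_b\subseteq\mathcal A_{a+b}$.* This follows from (13).
3. *$X\in\mathcal A_a$ if and only if $X^*\in\mathcal A_{1-a}$.* The forward direction is clear. For the converse put $Q=X^{**}/X$. Then $Q^*=\ker(X^{***}\to X^*)\in\mathcal A_{1-a}$, so $X=\ker(X^{**}\to Q^{**})\in\mathcal A_a$.

**The Hopf algebroid.** Let
$$R=\bigoplus_{i,j\in\mathbb Z/3}R_{ij},\qquad R_{ij}=B_{j-i},$$
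with matrix multiplication, all products of two off-diagonal entries being zero. This is a periodic version of the repetitive algebra of Hughes and Waschbüsch [HW]. Let $e_i$ be the unit of $R_{ii}$, and let $\nu$ be the shift $R_{ij}\to R_{i+1,j+1}$.

For a bimodule $N$ write $N_{ij}=e_iNe_j$, and put
$$\mathcal X=\{N:\ N_{ij}\in\mathcal A_{j-i}\text{ for all }i,j\}.$$
This class contains $R$, and it has the four closure properties by property 1.

It is closed under $\otimes_R$. Indeed, $(N\otimes_RN')_{ij}$ is the cokernel of a map
$$\bigoplus_{a,b}N_{ia}\otimes_OR_{ab}\otimes_ON'_{bj}\longrightarrow\bigoplus_aN_{ia}\otimes_ON'_{aj},$$
and both terms lie in $\mathcal A_{j-i}$ by property 2.

Finally, $(N^\dagger)_{ij}=(N_{j-1,i})^*$, so property 3 gives $\mathcal Y=\mathcal X$. Proposition 5.1 yields a symmetric Hopf algebroid $H$ with bijective antipode.

**$H$ is finite-dimensional.** Write the components of the left regular module as $H_{ij}=B_{j-i}\otimes W_{ij}$. Choose finite-dimensional subspaces $W'_{ij}\subseteq W_{ij}$ such that $N=\bigoplus B_{j-i}\otimes W'_{ij}$ contains $1$. Enlarge each $W'_{i,i+1}$, keeping it finite-dimensional, until
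$$N_{i,i+1}\supseteq R_{i,i+1}N_{i+1,i+1}+N_{ii}R_{i,i+1}.$$
Off-diagonal elements of $R$ kill off-diagonal components, because $H_{i,i+2}=0$. So $N$ is a sub-bimodule, and it lies in $\mathcal X$. It is therefore a left ideal containing $1$, and $H=N$.

**$H$ satisfies Lu's axioms.** The sub-bimodule $H_{i,i+1}\oplus H_{i+1,i+1}\oplus H_{i+1,i+2}$ lies in $\mathcal X$, so it is a left ideal. It contains $t(e_{i+1})$ and is killed by $t(e_i)$. Thus $t(e_i)Ht(e_{i+1})=0$.

For $g\in H$ put
$$\kappa(g)=\sum_it(e_i)g\otimes(1-s(e_i))\in H\otimes H.$$
This element maps to zero in $H\otimes_RH$, and
$$m(\mathrm{id}\otimes S)\kappa(g)=\sum_it(e_i)g\,(1-t(e_{i+1}))=g.$$
Let $\gamma_0$ be any linear section of $H\otimes H\to H\otimes_RH$, and put $\psi(x\otimes y)=s(\varepsilon(x)\varepsilon(y))$. Then
$$\gamma=\gamma_0+\kappa\circ\big(\psi-m(\mathrm{id}\otimes S)\gamma_0\big)$$
is a section, and $m(\mathrm{id}\otimes S)\gamma\Delta=\psi\Delta=s\varepsilon$.

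**The algebra $V$.** For $N,N'\in\mathcal X$ we have $N_{02}=0=N'_{10}$. Hence
$$e_0n\otimes n'e_0=e_0ne_0\otimes e_0n'e_0\quad\text{in }N\otimes_RN'.\tag{14}$$
In particular, $r\mapsto e_0re_0$ is multiplicative.

Let $M=zR$ be a copy of the right module $e_0R$, with generator $z=ze_0$. Give it the left action $rz=z\,e_0re_0$. Its nonzero components are $M_{00}=O$ and $M_{01}=O^*$, so $M\in\mathcal X$. Define
$$c_N:N\otimes_RM\to M\otimes_RN,\qquad n\otimes zr\mapsto z\otimes e_0ne_0r.$$
By (14) with one factor equal to $R$, this is a well-defined bimodule map. It is therefore $H$-linear. It is natural in $N$, and $c_R=\mathrm{id}$. Equation (14) also gives $c_{N\otimes N'}=(c_N\otimes\mathrm{id})(\mathrm{id}\otimes c_{N'})$. Thus $M$ is a Yetter–Drinfeld module.

Let $V=R\oplus M$ be the square-zero extension of the unit object by $M$. It is a Yetter–Drinfeld algebra of dimension $32$. Braided commutativity reduces to the identity $z\,e_0ve_0=vz$ for $v\in V$. This holds by definition for $v\in R$, and both sides vanish for $v\in M$.

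**There is no left antipode.** In $K=V\#H$ we have
$$\beta(z)=c_H(1\otimes z)=z\#s(e_0)t(e_0)=\alpha(z)\beta(e_0).$$
Suppose $\tau'$ is any left antipode of $K$. Then $\tau'\alpha(z)=\beta(w)$ for some $w\in V$. Applying $\tau'$ to the last display gives
$$\alpha(z)=\alpha(e_0)\beta(w).$$
Let both sides act on a nonzero $f\in R_{01}\subseteq V$. We get $zf=fw$.

The left side is a nonzero element of $M$. Since $e_0fe_0=0$, we have $fM=0$, so the right side lies in $R$. This is a contradiction.

### Part 2: a bijective braiding is not enough

**The Hopf algebroid.** Let $R$ have basis $1$, $e_i$, $d_i$ for $i\in\mathbb Z$. The $e_i$ are orthogonal idempotents, $d_i=e_id_ie_{i+1}$, and $d_id_j=0$. Let $\nu$ raise all indices by one. Consider two conditions on a bimodule $N$.

* $(L_i)$: the left module $Ne_i$ is a direct sum of copies of $Re_i$. Equivalently, $e_{i-1}+e_i$ acts on it as the identity, and $d_{i-1}:e_iNe_i\to e_{i-1}Ne_i$ is bijective.
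* $(R_i)$: the right module $e_iN$ is a direct sum of copies of $e_iR$. Equivalently, $e_i+e_{i+1}$ acts on it as the identity, and $d_i:e_iNe_i\to e_iNe_{i+1}$ is bijective.

The bimodule $R$ satisfies all of them. The first descriptions show that each condition is preserved by $\otimes_R$. The second descriptions show that each is preserved by kernels, cokernels, products and sums.

We have $N^\dagger e_i=(e_{i-1}N)^*$ and $e_iN^\dagger=(Ne_i)^*$. Hence $N^\dagger$ satisfies $(L_i)$ exactly when $N$ satisfies $(R_{i-1})$, and $N^\dagger$ satisfies $(R_i)$ exactly when $N$ satisfies $(L_i)$.

Let $\mathcal X$ be defined by $(L_i)$ and $(R_i)$ for all $i\ge0$. Then $\mathcal Y$ is defined by the same conditions together with $(R_{-1})$. Proposition 5.1 gives a symmetric Hopf algebroid $H$.

**The algebra $V$.** The subspace
$$J=\sum_{i\ge0}Re_i=\mathrm{span}\{e_i,\ d_{i-1}:i\ge0\}$$
is a two-sided ideal, and $R/J\in\mathcal X$.

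Let $N\in\mathcal X$ and $i\ge0$. Condition $(L_i)$ gives $Ne_i\subseteq Re_iN$, and condition $(R_i)$ gives $e_iN\subseteq Ne_i+Ne_{i+1}$. Therefore
$$NJ=JN\qquad(N\in\mathcal X).\tag{15}$$
With $z$ a central variable, put
$$V=R[z]/(zJ)=R\oplus\bigoplus_{a\ge1}(R/J)z^a.$$
This is an algebra in $\mathcal X$. By (15), the formula $c_N(n\otimes z^a)=z^a\otimes n$ defines natural bijections. The Yetter–Drinfeld algebra axioms and braided commutativity are immediate from this formula.

In $K=V\#H$ we have $\alpha(z)=\beta(z)$. Taking $N=H$ in (15) also gives
$$\alpha(J)\subseteq\beta(J)K.\tag{16}$$

**There is no symmetric structure.** Suppose $K$ has one, with antipode $\tau'$. Then $\tau'\alpha=\beta\theta'$ for an automorphism $\theta'$ of $V$. We have
$$\beta\theta'(z)=\tau'\alpha(z)=\tau'\beta(z)=\alpha(z)=\beta(z),$$
so $\theta'(z)=z$. The annihilator of $z$ in $V$ is $J$, and therefore $\theta'(J)=J$.

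Applying $\tau'$ to (16) now gives $\beta(J)\subseteq K\alpha(J)$. Let both sides act on $d_{-1}\in V$. The right side kills it, since $Jd_{-1}=0$. But $\beta(e_0)$ sends it to $d_{-1}e_0=d_{-1}\ne0$. This contradiction completes the proof. ∎
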